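\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\no}{\noindent}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\bp}{{\mathbb P}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\bq}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Pic}{\operatorname{Pic}}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title[The geometric genus up to a factor of four]{The link determines the geometric genus of a Gorenstein singularity up to a factor of four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Luengo-Velasco, Melle-Hern\'andez and N\'emethi showed that two Gorenstein surface singularities with the same rational homology sphere link can have different geometric genera. We determine how large this failure of the ``Geometric genus conjecture'' can be. The ratio of the two genera is always less than $4$, and the constant $4$ is optimal, already for Brieskorn integral homology spheres. The proof gives topological lower and upper bounds for the geometric genus, which extend N\'emethi's theorem on elliptic Gorenstein singularities to every fundamental genus. No such factor exists for $\bq$-Gorenstein singularities of index two, nor for the multiplicity or the embedding dimension.
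\end{abstract}

\maketitle

\section{Introduction}

\subsection{}\label{1.1}
How much does the link of a complex normal surface singularity say about its geometric genus $p_g$? Two restrictions are customary in this question: the link should be a rational homology sphere, and the singularity should be Gorenstein, or at least $\bq$-Gorenstein. Under these restrictions $p_g$ was expected to be topological (cf.\ \cite{NW,NN}). A strong piece of evidence was N\'emethi's theorem \cite{Nem}: for an elliptic Gorenstein singularity with such a link, $p_g$ is the length of the elliptic sequence.

The expectation was refuted by Luengo-Velasco, Melle-Hern\'andez and N\'emethi \cite{LMN}. Using universal abelian covers of superisolated singularities, they found two Gorenstein singularities with link $\Sigma(2,13,31)$ and different geometric genera. Stevens \cite{St} then gave explicit examples, among them a pair with link $\Sigma(3,4,13)$ and genera $8$ and $6$. Topological formulas survive for special analytic families, such as splice quotients \cite{NO1}, superisolated and Newton nondegenerate hypersurfaces \cite{NS}, and generic structures \cite{NaN}. For an arbitrary structure one has the lower bound $p_a$ of Wagreich \cite{Wa} and the upper bounds given by computation sequences (see \cite{NO2}) or by the canonical cycle \cite{K1,K3}. These do not control the ratio of two genera: $p_g/p_a$ is unbounded even for hypersurfaces. The range of $p_g$ on a fixed link is the main question of \cite{NO2}, where it is found for one specific link.

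We show that for Gorenstein singularities the conjecture is true up to a universal factor, and we find the best factor.

\begin{stat}{Theorem A}
Let $(X,0)$ and $(X',0)$ be Gorenstein normal surface singularities with the same oriented rational homology sphere link. If their geometric genera are different, then
$$p_g(X)\leq 4\,p_g(X')-5\qquad\mbox{and}\qquad |p_g(X)-p_g(X')|\leq 3p_a-2,$$
where $p_a$ is their common arithmetic genus.
\end{stat}

\begin{stat}{Theorem B}
Let $k\geq 2$ be even. The double point $\{y^2=x^5+z^{10k+1}\}$ has $p_g=4k$. Its link, the integral homology sphere $\Sigma(2,5,10k+1)$, is also the link of a Gorenstein singularity with $p_g=k+2$, multiplicity at least $4k$ and embedding dimension at least $k+1$.
\end{stat}

Thus the factor $4$ cannot be lowered. Neither hypothesis of Theorem A can be dropped, and ``Gorenstein'' cannot be weakened to ``$\bq$-Gorenstein of index two'' (see \ref{5.3} and \ref{5.4}). We do not find the best additive constant: the pairs of Theorem B satisfy $p_g(X)=4p_g(X')-8$. Nor do we claim that $4$ is optimal when both singularities are hypersurfaces.

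\subsection{}\label{1.2}
The proof starts from Konno's decomposition of the canonical cycle into chain-connected cycles \cite{K1}. Konno used it to bound $p_g$ from above, and he described it in fundamental genus two \cite{K2}. We regard its members as the vertices of a weighted graph, and we bound $p_g$ on both sides by the maximum cut of this graph. Numerical estimates handle every connected component of the graph except triangles and isolated vertices. These two are treated using the absence of torsion in Picard groups, which is also the mechanism of \cite{Nem}.

Section 2 fixes the notation and defines two topological invariants $\tau$ and $\epsilon$. In section 3 we state the bounds and deduce Theorem A. The bounds are proved in section 4. Section 5 contains the examples.

\section{The canonical cycle and its components}

\subsection{Definitions and notation.}\label{2.1}
In sections 2--4, $(X,0)$ is a non-rational Gorenstein normal surface singularity whose link $M$ is a rational homology sphere. Let $\tX$ be the minimal resolution and $K$ its canonical class. The letters $V,W$ denote irreducible exceptional curves, which may be singular; one has $K\cdot V\geq 0$. A \emph{cycle} is an integral combination of these curves, and $|A|$ is the support of $A$. The intersection numbers and the arithmetic genera of the curves are determined by $M$ \cite{Neu}.

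We have $\omega_{\tX}\cong\cO(-Z_K)$ for a cycle $Z_K>0$. Put
$$\chi(A)=A\cdot(Z_K-A)/2,\qquad p(A)=1-\chi(A).$$
We call $p(A)$ the \emph{genus} of $A$. Let $Z$ be the Artin cycle, $p_f=p(Z)$ and $p_a=\max_{A>0}p(A)$. By Grauert--Riemenschneider vanishing,
\begin{equation}\label{eq:pg}
p_g=h^0(\omega_{Z_K})=h^0(\cO_{Z_K})=\dim H^0(\cO_{\tX})/H^0(\cO_{\tX}(-Z_K)).
\end{equation}

Let $B>0$. A cycle $A$ is \emph{anti-nef on $B$} (resp.\ \emph{numerically trivial on $B$}) if $A\cdot V\leq 0$ (resp.\ $A\cdot V=0$) for all $V\subset|B|$. It is \emph{trivial on $B$} if $\cO_B(A)\cong\cO_B$. A relation between cycles holds \emph{near $|B|$} if it holds for the coefficients of all curves which meet $|B|$. We call $B$ \emph{$K$-nef} if $(K+B)\cdot V\geq 0$ for all $V\subset |B|$.

The assumption on $M$ gives $H^1(|B|,\bz)=0$. Hence, by the exponential sequence,
\begin{equation}\label{eq:tf}
\Pic^0(B)=H^1(\cO_B),\quad\mbox{and}\quad \Pic(B)\ \mbox{is torsion free}.
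\end{equation}
Here $\Pic^0(B)$ is the group of line bundles of degree zero on every component.

\subsection{Chain-connected cycles.}\label{2.2}
A cycle $A>0$ is \emph{chain-connected} if for every $0<A'<A$ there is $V\subset|A-A'|$ with $A'\cdot V>0$. The Artin cycle is an example. Any $0\leq A'<A$ can then be joined to $A$ by a \emph{computation sequence}, that is, by steps $l\mapsto l+V$ with $l\cdot V>0$; if $l=0$, any $V\subset |A|$ is allowed.

The following properties are close to those in \cite{K1}; we include the proofs. Throughout, $A$ is chain-connected. The definition, applied to $\min(N,A)$, gives:
\begin{itemize}
\item[$(*)$] if $N\geq 0$ has a common component with $A$ and $N\not\geq A$, then $N\cdot V>0$ for some $V$ whose coefficient in $N$ is smaller than in $A$.
\end{itemize}

\smallskip

\no {\bf (C1)} {\em If $N\geq 0$ is anti-nef on $A$ and nonzero near $|A|$, then $N\geq A$. In particular $A\leq Z$. Moreover, if $A\cdot V>0$ then $A+V$ is chain-connected.}

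Such an $N$ has a common component with $A$, so $(*)$ applies. For the last claim let $0<N<A+V$. Then $N=A$, or $N=V\not\subset|A|$, or $(*)$ applies. In each case $N$ is positive on some component of $A+V-N$.

\smallskip

\no {\bf (C2)} {\em Let $L$ be a nef line bundle of degree $d$ on $A$, and $W\subset|A|$. The sections of $L$ vanishing on $W$ form a space of dimension at most $d-\deg L|_W$. Hence $h^0(L)\leq d+1$ and $h^1(L)\leq p(A)$. If $d=0$, a nonzero section vanishes nowhere. In particular $h^1(\cO_A)=p(A)$.}

Use a computation sequence from $W$ to $A$. At each step $h^0(V,L(-l))\leq \deg L|_V$.

\smallskip

\no {\bf (C3)} {\em If $0<C\leq A$ and $L\in\Pic^0(C)$, then $h^1(C,L)\leq p(A)$.}

Restriction to a subcycle is onto on $H^1$. So $L$ extends to an element of $\Pic^0(A)$, and (C2) applies.

\smallskip

\no {\bf (C4)} {\em If $p(A)\geq 1$, there is a chain-connected $K$-nef cycle $P\leq A$ with $p(P)=p(A)$.}

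Assume $(K+A)\cdot V<0$ with $V\subset |A|$. Then $A\neq V$, so $(A-V)\cdot V\geq 1$. This forces $p(V)=0$ and $(A-V)\cdot V=1$, hence $p(A-V)=p(A)$. By induction it suffices to see that $A-V$ is chain-connected. If not, $A-V=A'+A''$ with $A',A''>0$ and $A'$ anti-nef on $A''$. Then $A'\cdot V>0$, so $V\not\subset|A''|$, and so $A''\cdot V=0$. Thus $A'+V$ is anti-nef on $A''$, a contradiction.

\smallskip

A step $l\mapsto l+V$ with $l>0$ raises the genus by $p(V)+l\cdot V-1\geq 0$. Call it a \emph{jump} if this number is positive; call the step $0\mapsto V$ a jump if $p(V)>0$. A sequence from $0$ to $A$ has at most $p(A)$ jumps.

\smallskip

\no {\bf (C5)} {\em Let $P$ be $K$-nef, let $A'\geq 0$ be numerically trivial on $P$, and assume $A'+P\leq A$. In a computation sequence from $A'$ to $A$, the step which first reaches a cycle $\geq A'+P$ is a jump, and it adds a component of $P$.}

At this step $l\geq A'+P-V$, with equal coefficients at $V$. So $l\cdot V\geq (P-V)\cdot V\geq 2-2p(V)$, and the claim follows. Together with (C4) this gives:

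\smallskip

\no {\bf (C6)} {\em Let $A',A''$ be chain-connected, with $p(A'')\geq 1$ and $A'$ numerically trivial on $A''$. If $A'+A''\leq A$, then $p(A)>p(A')$.}

\subsection{The graph of the canonical cycle.}\label{2.3}
Following \cite{K1}, write
$$Z_K=\Gamma_1+\cdots+\Gamma_n,$$
where $\Gamma_i$ is a maximal chain-connected subcycle of $Z_K-\sum_{j<i}\Gamma_j$. The construction is numerical, and we fix one such decomposition for all the analytic structures on $M$. By (C1), $\Gamma_1=Z$, and for $i<j$ the cycle $\Gamma_i$ is anti-nef on $\Gamma_j$. So either $\Gamma_j\leq\Gamma_i$, or their supports are disjoint. In the first case $\Gamma_i$ is an \emph{ancestor} of $\Gamma_j$, and $\Gamma_j$ is a \emph{descendant} of $\Gamma_i$.

Let $\cG$ be the graph with the $n$ vertices $\Gamma_i$ (equal cycles with different indices are different vertices) and edge weights $e(\Gamma_i,\Gamma_j)=-\Gamma_i\cdot\Gamma_j\geq 0$. Weight zero means no edge. For $i<j$ this happens exactly when $\Gamma_i$ is numerically trivial on $\Gamma_j$. For a set $I$ of vertices let $\Gamma_I$ be their sum. Then
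\begin{equation}\label{eq:cut}
-2\chi(\Gamma_I)=\sum_{\Gamma\in I,\ \Gamma'\notin I}e(\Gamma,\Gamma'),
\end{equation}
the weight of the cut defined by $I$. In particular a vertex of genus $p$ has weighted degree $2p-2$, and $p\geq 1$.

The ancestors of a vertex form a chain. By (C3), the genus does not increase on passing to a descendant, and
\begin{itemize}
\item[$(**)$] if a descendant $\Gamma'$ of $\Gamma$ has the same genus as $\Gamma$, then it meets every descendant of $\Gamma$.
\end{itemize}

The connected components of $\cG$ will be called \emph{blocks}. A vertex $T$ is a \emph{root} if all its ancestors are numerically trivial on it. Then no edge leaves the set formed by $T$ and its descendants. Hence each block has exactly one root, its first vertex, and the other vertices of the block descend from it. For a root $T$ let $B(T)$ be the sum of $T$ and its descendants, and $R(T)$ the sum of its ancestors. Near $|T|$ we have $Z_K=R(T)+B(T)$, so
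\begin{equation}\label{eq:omega}
\omega_{B(T)}\cong\cO_{B(T)}(-R(T)).
\end{equation}

\begin{stat}{Fact 1}
(a) Two ancestors of a root $T$ which have the same genus agree near $|T|$.

(b) Let $U_1,\ldots,U_r$ be roots, each a descendant of the previous one, and let $A$ be an ancestor of $U_1$. Then either $A\geq U_1+\cdots+U_r$, or $A=U_1+\cdots+U_s$ near $|U_r|$ for some $1\leq s<r$.
\end{stat}

\begin{proof}
(a) The difference of the larger and the smaller is effective and numerically trivial on $T$. If it is nonzero near $|T|$, it is $\geq T$ by (C1), which contradicts (C6).

(b) Take $s$ maximal with $A\geq U_1+\cdots+U_s$. If $s<r$, the difference is numerically trivial on $U_{s+1}$, so it vanishes near $|U_{s+1}|$ by (C1).
\end{proof}

\subsection{Roots of small genus.}\label{2.4} \

\smallskip

\no $\bullet$ A vertex of genus one is isolated, hence a root. By $(**)$ these vertices form chains $F_1\geq\cdots\geq F_m$ with pairwise disjoint supports, the \emph{elliptic strings}. (They are elliptic sequences in the sense of \cite{Yau}.) For a string we write $D_t=F_t+\cdots+F_m=B(F_t)$ and $D_{m+1}=0$. By (\ref{eq:omega}), $\omega_{D_t}\in\Pic^0(D_t)$; in particular $D_t$ is $K$-nef.

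\smallskip

\no $\bullet$ Let $T$ be a root of genus two. By $(**)$, $T$ and its descendants of genus two form a chain $T=A_1\geq A_2\geq\cdots$, and the other descendants of $T$ descend from every $A_i$. Each $A_i$ has degree two, and $e(A_i,A_j)$ is non-increasing in $j>i$. So the block of $T$ is either a \emph{double edge} $\{A_1,A_2\}$, of weight $2$, or a \emph{triangle} $\{A_1,A_2,A_3\}$, with all weights $1$ (cf.\ \cite{K2}). The next $A_i$, if there is one, is again a root.

For a triangle put $B'(T)=B(T)-A_1-A_2-A_3$. The cycles $A_1,A_2,A_3$ are numerically trivial on $B'(T)$, and they agree near $|B'(T)|$ by Fact 1(a).

\subsection{Invariants.}\label{2.5} \

\smallskip

\no $\bullet$ Let $\tau=-\min_I\chi(\Gamma_I)$. By (\ref{eq:cut}), $2\tau$ is the weight of a maximum cut of $\cG$. So $\tau$ is a sum over the blocks, and a double edge or a triangle contributes $1$. Clearly $p_f-1\leq\tau\leq p_a-1$.

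\smallskip

\no $\bullet$ Call a member $F_t$ of an elliptic string \emph{balanced} if all its ancestors are proportional near $|F_t|$. Let $u$ be the largest index such that $F_u$ is not balanced, and $u=0$ if there is none. Put
$$\epsilon=\sum (m-u),$$
the sum being over all elliptic strings.

\smallskip

Neither $\tau$ nor $\epsilon$ depends on the analytic structure.

\section{The conjecture and what remains of it}

\subsection{GGC}\label{3.1}
The ``Geometric genus conjecture'', as formulated in \cite[3.3]{LMN}, asserts that $M$ determines $p_g$ for $\bq$-Gorenstein singularities with $b_1(M)=0$. In the Gorenstein case the following replacement holds.

\begin{stat}{Theorem C}
Let $(X,0)$ be a non-rational Gorenstein singularity with rational homology sphere link. If $p_f=1$, then $p_g=\epsilon$. If $p_f\geq 2$, then
$$\tau+\epsilon+2\ \leq\ p_g\ \leq\ 4\tau+\epsilon+3.$$
\end{stat}

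The case $p_f=1$ is the theorem of \cite{Nem}.

\subsection{Proof of Theorem A}\label{3.2}
Rationality and $p_f$ are topological. So, if the two genera differ, both singularities are non-rational and $p_f\geq 2$. Theorem C gives
$$p_g(X)\leq 4(\tau+\epsilon+2)-5\leq 4p_g(X')-5,\qquad |p_g(X)-p_g(X')|\leq 3\tau+1\leq 3p_a-2.\ \qed$$

\section{The bounds}

\subsection{The lower bound.}\label{4.1}
First we show that the last $m-u$ members of a string contribute to $p_g$ in every Gorenstein structure.

\begin{stat}{Fact 2}
For $u<t\leq m$ the bundle $\omega_{D_t}$ is trivial, every ancestor of $F_t$ is trivial on $D_t$, and $h^0(\cO_{D_t})=m-t+1$.
\end{stat}

\begin{proof}
We use descending induction and the exact sequence
$$0\to\omega_{D_{t+1}}\to\omega_{D_t}\to\omega_{D_t}|_{F_t}\to 0.$$
If $h^1(\cO_{D_t})>h^1(\cO_{D_{t+1}})$, as happens for $t=m$, then by duality some section of $\omega_{D_t}$ is nonzero on $F_t$. By (C2) it trivializes $\omega_{D_t}$. Otherwise $\Pic^0(D_t)\to\Pic^0(D_{t+1})$ is an isomorphism. By (\ref{eq:omega}) and induction it sends $\omega_{D_t}$ to the trivial bundle, so again $\omega_{D_t}$ is trivial.

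Thus $R(F_t)$ is trivial on $D_t$. Since $F_t$ is balanced, (\ref{eq:tf}) shows that each of its ancestors is trivial on $D_t$. Finally, the exact sequence and (C2) give $h^0(\omega_{D_t})=h^0(\omega_{D_{t+1}})+1$.
\end{proof}

If $p_f=1$, then $Z_K=D_1$, and $u=0$ by Fact 1(a). So $p_g=m=\epsilon$.

From now on $p_f\geq 2$. Choose a set $I$ without vertices of genus one such that $\chi(\Gamma_I)=-\tau<0$. Let $D$ be the sum of the cycles $D_{u+1}$ over all strings, and $C=\Gamma_I+D$. Then $\chi(C)=-\tau$, so $C<Z_K$. By Fact 2, $\cO_D(-\Gamma_I)\cong\cO_D$ has $\epsilon$ independent sections. Together with the constants they give $h^0(\cO_C)\geq\epsilon+1$. Hence
$$h^0(\omega_C)=h^1(\cO_C)\geq\tau+\epsilon+1.$$
But $H^0(\omega_C)$ is the subspace of $H^0(\omega_{Z_K})=H^0(\cO_{Z_K})$ formed by the sections vanishing on $Z_K-C$, and it does not contain $1$. So $p_g\geq\tau+\epsilon+2$.

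\subsection{The cost of a partition.}\label{4.2}
For the upper bound we divide the vertices into two sets $I$ and $J$. For a vertex $\Gamma$ let $N_\Gamma=\cO_{\tX}(-l)$, where $l$ is the sum of the members of $I$ which precede $\Gamma$. Define the \emph{cost} of $\Gamma$ by
$$c(\Gamma)=\left\{\begin{array}{ll}
\operatorname{rank}\big(H^0(\tX,N_\Gamma)\to H^0(\Gamma,N_\Gamma)\big)&\mbox{if }\Gamma\in I,\\[2pt]
p(\Gamma)&\mbox{if }\Gamma\in J.\end{array}\right.$$
The costs in $I$ add up to $\dim H^0(\cO_{\tX})/H^0(\cO(-\Gamma_I))$. Also
$$\dim H^0(\cO(-\Gamma_I))/H^0(\cO(-Z_K))=h^0(\omega_{\Gamma_J})=h^1(\cO_{\Gamma_J})\leq\sum_{\Gamma\in J}p(\Gamma).$$
The inequality follows from (C2), since $\cO_{\Gamma_J}$ is filtered by nef line bundles on the members of $J$. Therefore, by (\ref{eq:pg}),
\begin{equation}\label{eq:cost}
p_g\leq\sum_\Gamma c(\Gamma).
\end{equation}

Consider a block with $v$ vertices and total edge weight $w$. Let $w_I$ and $w_J$ be the weights of its edges inside $I$ and inside $J$, and $\kappa=w-w_I-w_J$ the weight of the cut. By (C2), its vertices in $I$ have $\sum(c(\Gamma)-1)\leq w_I$. By the degree formula, its vertices in $J$ have $\sum(c(\Gamma)-1)=w_J+\kappa/2$. So
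\begin{equation}\label{eq:block}
\mbox{the cost of the block is at most }\ v+w-\kappa/2.
\end{equation}
We wish to compare this with the contribution of the block to $4\tau$, which is twice its maximum cut.

\subsection{Blocks of genus at least three.}\label{4.3}

\begin{stat}{Fact 3}
If the root $T$ of a block has genus $p\geq 3$, and $\kappa$ is the weight of a maximum cut of the block, then
$$v+w-\kappa/2\leq 2\kappa-(p-3).$$
\end{stat}

\begin{proof}
(1) We first find a descendant $T'$ of genus $p$. Let $B=B(T)$, and take $P\leq T$ as in (C4). For $V\subset|T|$ we have
$$(B-P)\cdot V=-(K+P)\cdot V\leq 0,$$
because $P$ is $K$-nef and $K$ is nef. Moreover $B\neq P$, since $\chi(B)=0$. So $B-P\geq T$ by (C1), that is, $P\leq B-T$. Let $T'$ be the first descendant of $T$ having a common component with $P$. Then $P$ is at most the sum of $T'$ and the later vertices, and $T'$ is anti-nef on the latter. By $(*)$, $P\leq T'$. So $p(T')=p$.

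\no (2) Every neighbour $\Gamma\neq T'$ of $T$ is a neighbour of $T'$. Indeed, $\Gamma$ meets $T'$ by $(**)$, and by the choice of $T'$ it is not an ancestor of $T'$. So it is a descendant of $T'$. Suppose $e(T',\Gamma)=0$. Then $T-T'$ is anti-nef on $\Gamma$ and $(T-T')\cdot\Gamma<0$. By (C1), $T\geq T'+\Gamma$, which contradicts (C6).

Since $T$ has a neighbour and all its neighbours are $\leq T'$, we also get $e:=e(T,T')>0$.

\no (3) Put $T$ and $T'$ on one side and the other neighbours of $T$ on the other side. Add the remaining vertices one at a time, each opposite to a neighbour already placed. By (2) this shows
$$\kappa\geq(2p-2-e)+(v-2).$$

\no (4) Take a depth-first search tree which begins with the edge $TT'$. Its weight $w'$ is at least $e+v-2$. By Gutin and Yeo \cite{GY}, $\kappa\geq w/2+w'/4$. We recall the argument. Divide the edges of the tree into two classes by the parity of their depth. Each class is a disjoint union of stars, and each star is an induced subgraph. In the heavier class, separate the centre of each star from its leaves, choosing the sides independently at random, and place the unused vertices at random. The edges of this class are always cut, and every other edge is cut with probability $1/2$.

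\no (5) By (4) and (3),
$$2\kappa+\frac{\kappa}{2}\geq w+\frac{e+v-2}{2}+\frac{2p-4-e+v}{2}=w+v+p-3.\qedhere$$
\end{proof}

\subsection{Triangles.}\label{4.4}
For a maximum cut, (\ref{eq:block}) gives $3$ for a double edge but $5$ for a triangle, whereas we can afford only $4$. Here we need the analytic structure.

Call a triangle $\{T=A_1,A_2,A_3\}$ \emph{neutral} if $N_T$ and $\omega_{B(T)}$ are trivial on $B(T)$, and $T$ is trivial on $B'(T)$. (The last condition is void if $B'(T)=0$.) Call it \emph{bad} if $N_T$ is trivial on $B(T)$ but the triangle is not neutral. These notions depend on $I$ only through the vertices preceding $T$.

\begin{stat}{Fact 4}
A neutral triangle contained in $I$ costs at most $4$.
\end{stat}

\begin{proof}
Put $B'=B'(T)$ and $B_0=A_3+B'$. By (C2), $c(A_1)\leq 1$ and $c(A_2)\leq 2$. Since $N_T\cong\omega_{B(T)}$ on $B(T)$, adjunction gives $N_{A_3}|_{B_0}\cong\omega_{B_0}$. The sections of $\omega_{B_0}$ vanishing on $A_3$ form $H^0(\omega_{B'})$, and $\cO_{B'}(-A_3)\cong\cO_{B'}$. Hence
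$$c(A_3)\leq h^1(\cO_{B_0})-h^1(\cO_{B'})\leq h^1(\cO_{A_3})+h^1(\cO_{B'}(-A_3))-h^1(\cO_{B'})=2.$$
It remains to show that $c(A_2)=2$ implies $c(A_3)\leq 1$.

The bundle $L=N_{A_2}$ is nef of degree one on both $A_2$ and $A_3$, and of degree zero on $B'$. So it has positive degree on exactly one component $W$ of $A_2$, this degree is one, and $W$ has coefficient one in $B_0$. By (C2), $H^0(A_2,L)$ injects into $H^0(W,L)$. So $c(A_2)=2$ means that $W\cong\bp^1$ and that $H^0(\tX,L)$ maps onto $H^0(\cO_W(1))$.

Take a general point $q\in W$ and a section of $L$ whose divisor on $W$ is $q$. As $|B_0|$ is connected and $L$ has degree zero on its other components, this section has no other zero on $|B_0|$. The resulting sequence
$$0\to\cO_{B_0}\to L|_{B_0}\to\bc_q\to 0$$
is exact on global sections. Hence $h^1(\cO_{B_0})=h^1(\cO_{B_0}(q))$, and by duality every section of $\omega_{B_0}$ vanishes at $q$. Since $q$ is general, they all vanish on $W$. Now $N_{A_3}$ is nef of degree two on $A_3$ and has positive degree on $W$. So $c(A_3)\leq 1$ by (C2).
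\end{proof}

\subsection{The choice of the partition.}\label{4.5}
We treat the blocks in the order of their roots. Every root is put in $I$. A neutral triangle is put entirely in $I$. Any other triangle, and any double edge, has only its root in $I$. Each remaining block is divided by a maximum cut.

A triangle which is not neutral costs $c(T)+4\leq 5$. If $c(T)=1$, then by (C2) a section trivializes $N_T$ on $B(T)$, and the triangle is bad. So only bad triangles can cost more than $4$. Let $b$ be their number.

A vertex of genus one costs at most $1$. For an elliptic string put $H=F_1+\cdots+F_u$. Filtering $N_{F_1}|_H$ by the $F_t$, and using $\chi(H)=0$, we get
\begin{equation}\label{eq:y}
c(F_1)+\cdots+c(F_u)\leq h^0(H,N_{F_1})=h^1(H,N_{F_1}).
\end{equation}
Let $y$ be the sum of the left hand sides over all strings. Now add up the costs in (\ref{eq:cost}). From Fact 3 we retain only the saving in the block of $Z$. This gives
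\begin{equation}\label{eq:total}
p_g\leq 4\tau+\epsilon+b+y-\max(p_f-3,0).
\end{equation}
Therefore the next statement completes the proof of Theorem C.

\begin{stat}{Fact 5}
One has $b+y\leq\max(p_f,3)$.
\end{stat}

\begin{proof}
Consider the roots $U$ of genus $\leq 2$ which do not descend from another such root. Their supports are disjoint. Let $b_U$ and $y_U$ be the contributions to $b$ and $y$ of $U$ and its descendants.

Assume first that $p_f\geq 3$. For each $U$ we will find a cycle $0\leq C\leq Z$ supported in $|U|$, and $L\in\Pic^0(C)$, such that
\begin{equation}\label{eq:goal}
h^1(C,L)\geq b_U+y_U.
\end{equation}
The sum of these cycles is $\leq Z$, so (C3) then gives $b+y\leq p_f$.

\smallskip

\no (1) Let $U=F_1$ have genus one. We claim that $H\leq Z$. This is clear for $u\leq 1$. If $u\geq 2$, the cycles $F_1,\ldots,F_{u-1}$ agree near $|F_u|$. As $F_u$ is not balanced, some ancestor $A$ of $F_1$ is not a multiple of $F_1$ near $|F_u|$. By Fact 1(b), $H\leq A\leq Z$. Take $C=H$ and use (\ref{eq:y}).

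\smallskip

\no (2) Let $U$ have genus two. Denote $U$ and the roots of genus two descending from it by $U=T_1\geq\cdots\geq T_k$, and put $S_t=T_1+\cdots+T_t$. Then $\chi(S_t)=-t$ and $b_U\leq k$.

Call a string descending from $U$ \emph{special} if $u\geq 1$ and $S_k+H\not\leq Z$. We claim that {\em a special string has $u=2$ and is the only string descending from $U$.}

Apply Fact 1 to $T_1,\ldots,T_k,F_1,\ldots,F_u$. It shows that near $|F_u|$ every ancestor of $F_u$ has the form $\alpha T_1+\beta F_1$, with $\beta=0$ if $u=1$. Since $F_u$ is not balanced, $u\geq 2$ and $T_1$ is not a multiple of $F_1$ near $|F_u|$. By Fact 1(b) again,
$$T_1\geq F_1+\cdots+F_u\geq D_{m-u+1}.$$
Take a computation sequence from $0$ to $T_1$. By (C5), each of the $K$-nef cycles $D_m,\ldots,D_{m-u+1}$ gives a jump. These jumps are distinct, because for $t<t'$ each component of $D_{t'}$ has a strictly larger coefficient in $D_t$. Another string would give one more jump. As $p(T_1)=2$, the claim follows.

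\smallskip

\no (3) Assume that no string descending from $U$ is special, and that some string has $u\geq 1$. Let $H^*$ be the sum of the cycles $H$ of the strings descending from $U$. Their supports are disjoint, so $C=S_k+H^*\leq Z$. Since $\Pic^0(C)\to\Pic^0(H^*)$ is onto, we can choose $L$ so that $L(-S_k)$ restricts to $N_{F_1}$ on each $H$. Then $h^0(C,L)\geq y_U$ by (\ref{eq:y}). As $\chi(C)=-k$, we get $h^1(C,L)\geq k+y_U$, which implies (\ref{eq:goal}).

\smallskip

\no (4) In the remaining cases $y_U\leq 2$, by (2). If $b_U+y_U\leq 2$, take $C=T_1$ and $L=\cO_C$. Two possibilities are left.

\smallskip

\no (4.1) Assume $b_U\geq 2$. Let $T_{t'}$ and $T_t$ be the roots of the last two bad triangles, $t'<t$; so $t\geq b_U$. Both $N_{T_{t'}}$ and $N_{T_t}$ are trivial on $B(T_t)$. By Fact 1(a) they differ near $|T_t|$ by a nonzero multiple of $T_1$. Hence $T_1$ is trivial on $B(T_t)$, by (\ref{eq:tf}). It follows that $T_t$ is trivial on $B'(T_t)$, near which it agrees with $T_1$.

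The triangle of $T_t$ is not neutral, so $\omega_{B(T_t)}$ is not trivial. By (\ref{eq:omega}), some ancestor of $T_1$ is not an integral multiple of $T_1$ near $|T_t|$. Thus $C=S_t\leq Z$ by Fact 1(b). Since $\cO_{T_t}(-S_{t-1})$ is trivial, $h^0(\cO_C)\geq 2$. So $h^1(\cO_C)\geq t+2\geq b_U+y_U$.

\smallskip

\no (4.2) Assume $b_U=1$ and $y_U=2$. Then there is a single string, it is special, and $c(F_1)=1$. Let $T_t$ be the root of the bad triangle. Both $N_{T_t}$ and $N_{F_1}$ are trivial on $F_1$, so $T_1$ is trivial on $F_1$, as in case (4.1). Hence $C=T_1+F_1$ has $h^0(\cO_C)\geq 2$ and $h^1(\cO_C)\geq 3$. We must show that $C\leq Z$.

Suppose not. For each ancestor $A$ of $T_1$, the cycle $Z-A$ vanishes near $|T_1|$; otherwise (C1) gives $Z\geq A+T_1\geq C$. Let $U'$ be $T_2$ if $k\geq 2$, and $F_1$ if $k=1$. For the same reason $Z-T_1$ vanishes near $|U'|$. Using Fact 1(a) we conclude that all the ancestors of $T_t$ equal $Z$ near $|T_t|$, and that $T_t=Z$ near $|B'(T_t)|$. Since $Z\in I$, the bundle $N_{T_t}$ is a positive power of $\cO(-Z)$ near $|T_t|$. By (\ref{eq:tf}), $Z$ is trivial on $B(T_t)$. By (\ref{eq:omega}) the triangle is then neutral, a contradiction.

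\smallskip

\no (5) Finally let $p_f=2$, so that $U=T_1=Z$. Every string with $u\geq 1$ is special, so $y\leq 2$ by (2). If $b\geq 2$, the argument of case (4.1) produces an ancestor of $T_1$, and there is none. So $b+y\leq 3$.
\end{proof}

\section{Examples}

\subsection{Moving a chain.}\label{5.1}
We start from singularities of Kodaira type \cite{Ka} and reglue their resolutions so as to preserve a $2$-form. Gluing of meromorphic $2$-forms was used by Popescu-Pampu \cite{PP} to construct Gorenstein structures.

Consider the family of curves $y^2=x^{2g+1}+z$ over a small $z$-disc, completed by a section at infinity. The total space is smooth. The central fibre $C$ is rational with one cusp, and is parametrized by $x=s^2$, $y=s^{2g+1}$.

Take a section of the family, given locally by $\sigma=0$ for a fibre coordinate $\sigma$. To \emph{blow up $k$ times along the section} is to blow up, $k$ times in succession, the point where its strict transform meets the central fibre. This creates a chain $C=E_0,E_1,\ldots,E_k$ in which $E_1,\ldots,E_{k-1}$ are $(-2)$-curves. Along $E_i$ the function $z$ has order $1$, while $\sigma$ and $d\sigma\wedge dz$ have order $i$. We do this for one or more disjoint sections. The central fibre without the last curves of the chains is negative definite, so it contracts to a normal singularity $X$. Its link is a rational homology sphere.

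Let $f$ be a holomorphic function or $2$-form on $X\setminus 0$. Its divisor has degree zero on each $(-2)$-curve. Hence
\begin{equation}\label{eq:concave}
i\mapsto\operatorname{ord}_{E_i}f\ \mbox{ is concave for }0\leq i\leq k,\quad\mbox{and}\quad\operatorname{ord}_{E_k}f\geq 0.
\end{equation}

Now fix one section and integers $\mu\geq 1$, $N\geq 2$. Choose a small $r>0$ and $0<|c|\ll r$. Cover a thin neighbourhood of the exceptional curve by an outer part and an inner part which overlap near $|\sigma|=r$; the inner part contains the chain. Rename the inner coordinates $(\sigma',z')$, and glue the two parts again by
\begin{equation}\label{eq:glue}
\sigma=\sigma'+c,\qquad z=hz',\qquad\mbox{where}\quad h=(\sigma/\sigma')^{\mu/(N-1)}.
\end{equation}
Here $h$ is the branch close to $1$. This map preserves $\sigma^\mu z^{-N}d\sigma\wedge dz$. The curve $C$ is unchanged, but the chain is now attached at $\sigma=c$. Since $\log h$ is single-valued, $C^2$ is unchanged too. By Grauert's criterion the new exceptional curve contracts to a normal singularity $X'$, with the same link as $X$.

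\subsection{Integral homology sphere links: proof of Theorem B}\label{5.2}
Take $g=2$ and blow up $k$ times along the section at infinity. The functions $z^{2k}x$, $z^{5k}y$, $z$ give a finite birational map, hence an isomorphism, from $X$ to the double point $\{y^2=x^5+z^{10k+1}\}$. Its geometric genus is the number of positive integral solutions of $i/2+j/5+l/(10k+1)\leq 1$, which is $3k+k=4k$.

On each fibre $dx/y$ has a double zero at infinity. Taking a cube root of its primitive, we choose $\sigma$ so that $dx/y=-2\sigma^2d\sigma$ on the fibres and $\sigma=1/s$ on $C$. The form $z^{-3k}dx\wedge dz/y$ has order $3i-3k$ along $E_i$, and it has neither zeros nor poles on $X\setminus 0$. Reglue with $\mu=2$ and $N=3k$. The form survives, so {\em $X'$ is Gorenstein}.

Put $Z_i=E_0+\cdots+E_i$ and $Y=Z_0+\cdots+Z_{k-1}$. Then $Z_K=3Y$, $Z_i^2=-1$, and $Z_i\cdot Z_j=0$ for $i\neq j$. The Artin cycle is $Z_{k-1}$, and the decomposition of \ref{2.3} contains each $Z_i$ three times. So $\cG$ consists of $k$ triangles, $\tau=k$ and $\epsilon=0$. By Theorem C, $p_g(X')\geq k+2$.

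For the opposite inequality, let $f$ be a function on $X'$ of order $n$ along $C$. If $n\geq 3k$, then $f\in H^0(\cO(-Z_K))$ by (\ref{eq:concave}). So, by (\ref{eq:pg}), it suffices to count the possible leading terms for $0\leq n<3k$.

On the outer part write $f=az^n+\cdots$, with $a$ a regular function on the outer part of $C$. The leading coefficient on the inner part is $ah^n$. By (\ref{eq:concave}) it has a pole of order at most $\nu=\lfloor n/k\rfloor$ at $\sigma=c$. The function $h=(1-cs)^{-2/(3k-1)}$ extends over the normalization of the outer part of $C$. Hence $ah^n$ is a rational function of $s$ with no other pole. In other words,
$$a=(1-cs)^\lambda\,Q(s),\qquad\lambda=\frac{2n}{3k-1}-\nu,\qquad\deg Q\leq\nu\leq 2.$$
Write $Q=\alpha+\beta s+\gamma s^2$. The local ring of the cusp is $\bc\{s^2,s^5\}$, so the coefficients of $s$ and $s^3$ in $a$ vanish. These two conditions read
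$$\beta=\lambda c\alpha,\qquad\lambda\,\big(3\gamma-(\lambda^2-1)c^2\alpha\big)=0.$$
Since $k$ is even, $3k-1$ is odd, so $\lambda$ is an integer only for $n=0$ and $n=3k-1$. In both cases $\lambda=0$. The dimension of the space of solutions is therefore:

\medskip
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
$n$ & $0$ & $1,\ldots,k-1$ & $k,\ldots,2k-1$ & $2k,\ldots,3k-2$ & $3k-1$\\ \hline
$\nu$ & $0$ & $0$ & $1$ & $2$ & $2$\\ \hline
dimension & $1$ & $0$ & $0$ & $1$ & $2$
\end{tabular}
\end{center}
\medskip

\no The total is $1+(k-1)+2$. Hence $p_g(X')=k+2$.

The table also shows that every element of the maximal ideal ${\mathfrak m}$ of $X'$ has order at least $2k$ along $C$. So ${\mathfrak m}^2\subset H^0(\cO(-Z_K))$, and $\dim{\mathfrak m}/{\mathfrak m}^2\geq p_g(X')-1=k+1$. By (\ref{eq:concave}) the maximal ideal cycle satisfies $Z_{\max}\geq 2Y$. Both cycles are anti-nef, and the multiplicity is at least $-Z_{\max}^2$ \cite{Wa}. So it is at least $-4Y^2=4k$. \qed

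\subsection{$\bq$-Gorenstein singularities of index two.}\label{4Q}\label{5.3}
{\em For every $k\geq 2$ there are two $\bq$-Gorenstein singularities of index two with the same rational homology sphere link, one with $p_g\geq k$ and the other with $p_g=1$.}

\smallskip

Take $g=1$. Blow up $k$ times along the section at infinity, and $4k$ times along each of the two sections $x=1$, $y=\pm\sqrt{1+z}$. The bicanonical form
$$\theta=(x-1)^{-1}z^{-4k}\,(dx\wedge dz/y)^{\otimes 2}$$
has order zero along the last curve of each chain. So it has neither zeros nor poles on $X\setminus 0$. Its order along the first curve of a long chain is odd. Thus $X$ has index two. At infinity $dx/(y\sqrt{x-1})$ has a simple zero, so we can choose $\sigma$ there with $\theta=(\sigma z^{-2k}d\sigma\wedge dz)^{\otimes 2}$. Reglue at this section with $\mu=1$ and $N=2k$. Then $X'$ has index two as well.

By \cite{La}, $p_g$ is the dimension of the space of holomorphic $2$-forms on the punctured singularity modulo those which extend over the resolution. On $X$ the forms $z^{-n}dx\wedge dz/y$, $1\leq n\leq k$, give $p_g(X)\geq k$.

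On $X'$, a form without a pole along $C$ extends, by (\ref{eq:concave}). Consider a form with a pole of order $n+1\geq 1$ along $C$. Write its leading term on the outer part as $a\,z^{-n-1}dx\wedge dz/y$. By (\ref{eq:concave}) its order along the first curve of each chain is at least $-n$. So $a$ is regular on the outer part of $C$, and $ah^{-n}$ extends regularly over the inner part. They form a nonzero section of a line bundle of degree zero, hence they have no zeros. Both parts of $C$ are simply connected, so both functions have logarithms. The residue theorem on the two parts gives $n\oint\log h\;dx/y=0$. But
$$\oint_{|\sigma|=r}\log\frac{\sigma}{\sigma-c}\ \frac{dx}{y}=2\pi i\int_{\sigma=0}^{\sigma=c}\frac{dx}{y}\neq 0$$
for small $c\neq 0$. So $n=0$ and $a$ is constant. Hence $p_g(X')\leq 1$, and equality holds since $h^1(\cO_C)=1$.

\subsection{Links with $b_1>0$.}\label{5.4}
The need for the topological hypothesis is well known (cf.\ \cite{Ok}, and \cite[1.1]{St} for Laufer's example, which is the case $k=3$ below). Let $P,Q$ be points of a smooth elliptic curve, $k\geq 3$, and $D=Q-(1-1/k)P$. Consider the weighted homogeneous singularity with ring $\bigoplus_{n\geq 0}H^0(\lfloor nD\rfloor)$. Its link depends only on $k$. It is Gorenstein if $(k-1)(Q-P)\sim 0$ \cite{Wat}. By Pinkham's formula $p_g=\sum_{n\geq 0}h^1(\lfloor nD\rfloor)$ \cite{Pi}, its geometric genus is the number of $0\leq n<k$ with $n(Q-P)\sim 0$. This is $k$ if $Q=P$, and $2$ if $Q-P$ has order $k-1$. So {\em without (\ref{eq:tf}) the ratio is unbounded even for Gorenstein singularities.}

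\end{document}
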